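# Event-chain Monte Carlo for hard rods with an untuned factor field: Renewal structure and mixing in time $N^{5/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study event-chain Monte Carlo for $N$ hard rods on a circle with a factor field, which is the continuum version of the lifted TASEP. Numerical work on this family of algorithms predicts a relaxation time of order $N^{5/2}$ whenever the field differs from the pressure. We prove this for hard rods, on both sides of the tuned value, for both the total variation mixing time and the $L^2$ relaxation time. The main tool is a renewal structure at collisions, which turns the algorithm into a last passage problem on a helix.

## 1 Introduction and summary of results

We consider event-chain Monte Carlo (ECMC) for $N$ hard rods on a circle. Once the excluded length is removed, the rods are points $x_i\le x_{i+1}$, $i\in\mathbb Z$, with $x_{i+N}=x_i+L$. A pointer $I_t\in\mathbb Z$ marks the one particle that moves:
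$$
\begin{cases}
dx_i=\mathbf 1\{i\equiv I_t \bmod N\}\,dt,\\
I\to I+1 \quad\text{when } x_I \text{ reaches } x_{I+1},\\
I\to I-1 \quad\text{at rate } p.
\end{cases}\tag{1.1}
$$
The second rule is a *collision* and the third is a *pullback*. The rate $p>0$ is the *factor field*. The state $Z_t$ consists of $I_t \bmod N$ and the $N$ gaps, and its invariant law $\pi$ is uniform. All gaps are positive, except possibly the one just behind the pointer. By scaling we take $L=N$, so that the pressure is $1$.

ECMC was introduced in [5] and generalized in [17]. Factor fields were proposed in [16], where the tuned choice $p=1$ was found numerically to decorrelate in time $N^{3/2}$. Essler and Krauth [12] introduced a lattice version, the lifted TASEP. Their simulations and numerical solution of the Bethe equations point to the time scale $N^{5/2}$ at every untuned parameter. The continuum limit was constructed in [11], and the same exponent is reported for untuned ECMC on the harmonic chain [13, 14]. Rigorous work has concerned other cases. Lei and Krauth [15] treat $p=0$ with random restarts of the pointer. For the tuned harmonic chain, Eberle and Lörler [9] prove a lower bound of order $n^{3/2}$, and an upper bound of order $n^2$ when restarts are added. The closest result in method is that of Schmid and Sly [19], who obtain the mixing time of the ordinary TASEP on a circle from periodic last passage percolation.

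In this article we prove that the mixing and relaxation times of (1.1) are of order $N^{5/2}$ for every $p\ne1$. To our knowledge, neither bound was known.

The transition laws of (1.1) have singular parts, and only one particle moves at a time. We deal with this through a renewal structure resembling one that Banerjee and Brown [3] used for an inert drift system. Their velocity can rise only on the boundary, so an upcrossing of a level identifies the whole state and starts a renewal cycle. Here a gap can open only while the pointer is at its right end, and can close only while the pointer is at its left end. Every collision therefore restarts that gap from the same state. These renewals, which also recall Tóth's Ray–Knight method [20], yield a max-plus recursion with i.i.d. weights (Theorem 1.1). We then show that solutions of the recursion forget their initial data with positive probability. The proof plays the van den Berg–Kesten (BK) inequality against a tail bound obtained from time reversal.

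Section 2 establishes the renewal representation, and Section 3 derives fluctuation bounds from it. Section 4 proves loss of memory. Sections 5 and 6 give the upper and lower bounds on the time to equilibrium. Appendix A contains the planar estimates.

### 1.1 Notation

Fix $p\neq1$ and let $\sigma=\operatorname{sign}(1-p)$. Put $n=N-1$ if $\sigma=1$ and $n=N$ if $\sigma=-1$. Sections 2 and 3 also use circles of length $L=aN$ with $|a-1|\le N^{-1/3}$. Elsewhere $a=1$. We write
$$
h_i=x_i-ai,\qquad \bar h=\frac1N\sum_{i=1}^N h_i,\qquad \omega=\max_i|h_i-\bar h|,\qquad \ell=\log^2N,
$$
$$
d=\frac{N-1}{L}-p,\qquad \nu=\nu(a)=\frac1{N|d|}=\frac{a}{|N-1-pNa|}.
$$
The *heights* $h_i$ are $N$-periodic. Note that $\nu\asymp\nu''\asymp 1/N$ and $\nu'=O(1/N)$.

Unless stated otherwise, $I_0=0$. We set $R_t=\sigma I_t$ and $\tau_M=\inf\{t:R_t=M\}$, and define the *window* $W_b=[b-N,b)\cap\mathbb Z$. The transition semigroup of $Z$ is $P_t$. Positive constants $c,C$ depend only on $p$ and may change from line to line, and $N$ is always large. Labels are rounded to integers without comment.

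### 1.2 System properties

**(P1)** Heights never decrease, and $\bar h(t)=\bar h(0)+t/N$. Thus the heights determine the elapsed time.

**(P2)** The law $\pi$ is invariant, and the stationary process, reversed in time and reflected in space, again solves (1.1). To see this, describe a path by its initial gaps and its $k$ pullback times. Its density is proportional to $p^ke^{-pt}$. Passing to the final gaps and the reversed times preserves Lebesgue measure, because free flights are translations and a gap closes and reopens at unit speed. Reversal and reflection send collisions to collisions and pullbacks to pullbacks.

**(P3)** Under $\pi$, the gap ahead of the pointer has density $(N-1)/L$ at zero. This is the rate of collisions, so $\mathbb E_\pi R_t=|d|t$.

**(P4)** Under $\pi$, the other particles, seen from the active one, are uniform order statistics. Hence $\pi(\omega>\lambda\sqrt N)\le Ce^{-c\lambda^2}$. For $a=1$, the function $s\mapsto(h_{I+\lfloor Ns\rfloor}-\bar h)/\sqrt N$ converges in law to a Brownian bridge minus its spatial mean. Call a state *regular* if $|h_i-h_j|\le\ell\sqrt{|i-j|}$ for all $i,j$. By Bernstein's inequality this holds, even with $\ell/2$ in place of $\ell$, with $\pi$-probability at least $1-Ce^{-c\ell}$.

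### 1.3 Main results: Renewal structure

Let $(E_m)_{m\in\mathbb Z}$ be i.i.d. exponential variables of rate $p$. A *path* on $\mathbb Z$ makes *forward steps* $m\to m+1$ and *back steps* $m\to m-n$, with respective rewards
$$
(\rho^{\mathrm f}_m,\rho^{\mathrm b}_m)=
\begin{cases}(a-E_m,\ a),&\sigma=1,\\ (E_m-a,\ E_m),&\sigma=-1.\end{cases}
$$
Let $\rho(\gamma)$ be the total reward of a path $\gamma$.

For $-N\le m<M$, let $H_m$ be the height of particle $\sigma m$ at the end of the last visit of $R$ to $m$ before $\tau_M$. If there is no such visit, let $H_m$ be the initial height. Thus $H_m\ge h_{\sigma m}(0)$.

**Theorem 1.1.** *Let $2N\le M\le N^4$. From any initial state, (1.1) can be coupled with $(E_m)$ so that the following hold outside an event of probability $Ce^{-cN}$.*

*(a) $\tau_M<\infty$, and before $\tau_M$ the process $R$ never falls $N$ below an earlier value. The heights at time $\tau_M$ are $(H_m)_{m\in W_M}$.*

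*(b) With the convention $H_M=-\infty$,*
$$H_m=\max\{H_{m+1}+\rho^{\mathrm f}_m,\ H_{m-n}+\rho^{\mathrm b}_m\},\qquad 0\le m<M.\tag{1.2}$$

*(c) For each $m\in[-N,M)$ there is a self-avoiding path $\gamma$ from $m$ to some $j\in W_0$ with $H_m=\rho(\gamma)+h_{\sigma j}(0)$.*

*(d) $H$ is a function of the initial state and $(E_m)$. Its restriction to $W_0$ involves only the weights $E_m$ with $m<N$.*

### 1.4 Main results: Exponential ergodicity

Let $t_{\rm mix}$ be the first time at which $\sup_z\|P_t(z,\cdot)-\pi\|_{TV}\le1/4$. As in [9], let $t_{\rm rel}$ be the first time at which the norm of $P_t$ on mean-zero functions in $L^2(\pi)$ is at most $e^{-1}$.

**Theorem 1.2.** *For every $p\in(0,1)\cup(1,\infty)$ there are $c,C>0$ such that, for all large $N$,*
$$\sup_z\|P_t(z,\cdot)-\pi\|_{TV}\le Ce^{-ct/N^{5/2}},\qquad t\ge0.$$

**Theorem 1.3.** *For every such $p$, both $t_{\rm mix}$ and $t_{\rm rel}$ lie between $cN^{5/2}$ and $CN^{5/2}$ for all large $N$.*

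**Remark 1.1.** No restarts of the pointer and no averaging over time are used. The corresponding predictions for the lattice model and for the harmonic chain are not proved here.

## 2 The renewal representation

This section proves Theorem 1.1. Take independent Poisson processes $\Pi_i$, $i\in\mathbb Z$, of rate $p$ on $\mathbb R$. Pull the pointer back from $i$ whenever it is at $i$ and $x_i$ moves onto a point of $\Pi_i$. Since $x_i$ never decreases, this realizes (1.1). Assume $x_0(0)=0$, and let $Y_m=H_m+\sigma am$ be the position that corresponds to $H_m$.

Define nondecreasing maps
$$
\phi_m(u)=\max\big(\Pi_{m+1}\cap(-\infty,u]\big)\quad(\sigma=1),\qquad
\phi_m(u)=\min\big(\Pi_{-m}\cap(u,\infty)\big)\quad(\sigma=-1).
$$
For fixed $u$, the variable $|\phi_m(u)-u|$ is exponential of rate $p$. Let $\mathcal G$ be the event that, for all $|m|\le2M$ and $|u|\le4ML$,
$$
\phi_m\circ\cdots\circ\phi_{m+N-3}(u)<u-L\quad(\sigma=1),\qquad
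\phi_m\circ\cdots\circ\phi_{m+N}(u)<u+L\quad(\sigma=-1).
$$
By monotonicity it suffices to check integer $u$ with a margin of $1$. Large deviations for Gamma variables then give $\mathbb P(\mathcal G^c)\le Ce^{-cN}$. We work on $\mathcal G$.

**Step 1: the pointer does not retreat by $N$.** Let $\sigma=1$. Suppose the pointer reaches $q-N+1$ for the first time since its last visit to $q$. Its last departure from each $j\in[q-N+2,q]$ was a pullback, so $x_j\in\Pi_j$. For $j<q$ this gives $x_j\le\phi_{j-1}(x_{j+1})$. Iterating, $x_{q-N+2}<x_q-L$, which is impossible.

Let $\sigma=-1$. Suppose the pointer is at $q+r$ with $r<N$, and has stayed in $(q,q+N)$ since its last visit to $q$. Its last departure from each $j\in[q,q+r)$ was a collision, and there has been no pullback from $j+1$ since. Hence
$$x_{j+1}\le\phi_{-j-1}(x_j),\qquad q\le j<q+r.\tag{2.1}$$
For $r=N-1$ this gives $x_{q+N-1}<x_q+L$, so the pointer cannot reach $q+N$.

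Between $\tau_m$ and $\tau_{m+1}$, the active position stays within $2L$ of its value at $\tau_m$. Indeed, particle $m+1$ is at rest if $\sigma=1$, and particle $-m$ cannot pass its next pullback point if $\sigma=-1$. By induction, the positions stay in the range covered by $\mathcal G$ and $\tau_M<\infty$. Part (a) follows.

**Step 2: renewals at collisions.** Let $\sigma=1$. For $m\ge0$, the pointer first passes from $m$ to $m+1$ at position $Y_{m-n}+L$. Each later passage occurs at the next point of $\Pi_{m+1}$, where particle $m+1$ was left by a pullback. Therefore
$$
Y_m=\max\{Y_{m-n}+L,\ \phi_m(Y_{m+1})\},\qquad 0\le m<M,\tag{2.2}
$$
with $Y_M=-\infty$. Similarly, for $-N<m<0$, $Y_m$ equals $\phi_m(Y_{m+1})$ if this exceeds $x_{m+1}(0)$, and equals $x_m(0)$ otherwise.

Let $\sigma=-1$ and $i=-m$. We claim that $Y_{m+1}<Y_m$. After the last visit to $i$ (from time $0$, if there is none), particle $i$ rests at $Y_m$ until the pointer reaches $i-N$. During that period particle $i-1$ cannot reach $Y_m$, since this would cause another visit to $i$. During any later visit to $i-1$, the site $i-N$ is the leftmost one visited, by Step 1. So $x_{i-N}\le\phi_{m+N}(Y_m-L)$, and (2.1) gives $x_{i-1}<Y_m$. This proves the claim.

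Now $Y_m$ is the first point of $\Pi_i$ above the position of the last collision from $i-1$, or above the starting position if there was no such collision. With the claim, this gives
$$
Y_m=\phi_m\big(\max\{Y_{m-n}-L,\ Y_{m+1}\}\big),\qquad0\le m<M.\tag{2.3}
$$
For $-N<m<0$, $Y_m$ equals $\phi_m(Y_{m+1})$ if $Y_{m+1}\ge x_i(0)$, and equals $x_i(0)$ otherwise. For both signs, $Y_{-N}$ is the initial position.

Draw an arrow $m\to m+1$ if $Y_m$ is obtained from $Y_{m+1}$. Otherwise draw $m\to m-n$ if $m\ge0$, and no arrow if $m<0$. Break ties in favour of $m-n$. Call the set of arrows the *pattern*.

If fewer than $n$ forward steps are followed by a back step, the path ends strictly to the left of where it began. So every cycle contains $n$ consecutive forward steps followed by a back step. In the pattern, this would force $Y_m=\phi_m\circ\cdots\circ\phi_{m+n-1}(Y_m+L)$ for $\sigma=1$, or $Y_m=\phi_m\circ\cdots\circ\phi_{m+n}(Y_m-L)$ for $\sigma=-1$. Both contradict $\mathcal G$, so the pattern is acyclic.

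**Step 3: the weights.** Let $u_m$ be the argument of $\phi_m$ in the equations of Step 2. Where it has none, take $u_m=Y_{m+1}$, and replace $-\infty$ by $0$. Put $E_m=|\phi_m(u_m)-u_m|$. Then $Y$ solves the *$E$-equations*, in which $\phi_m(u)$ is replaced by $u-\sigma E_m$.

The right sides of these equations are nondecreasing in $Y$. By induction along its arrows, a solution with an acyclic pattern lies below every other solution. Hence, for given $E$, there is at most one solution with an acyclic pattern.

Fix an acyclic pattern $A$. Compute $Y^A$ by following its arrows, and define $E^A$ from $Y^A$ as above. Reveal first the maps that enter $Y^A$, in an order compatible with the arrows, and then the others. Each $\phi_m$ is evaluated once, at a point determined by maps revealed before it. So $E^A$ is i.i.d. exponential, and $Y^A$ is a fixed function of $E^A$. For an i.i.d. vector $\tilde E$ and any Borel set $B$, uniqueness now gives
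$$
\mathbb P(\mathcal G,\ E\in B)\le\sum_A\mathbb P\big(\tilde E\in B,\ \text{the $\tilde E$-equations have a solution with pattern }A\big)\le\mathbb P(\tilde E\in B).
$$
We may therefore redefine $E$ off $\mathcal G$ so that it is i.i.d.

In terms of heights, (2.2) and (2.3) become (1.2). Following the arrows gives (c). Arrows starting in $W_0$ never lead to $[N,\infty)$, so the same induction gives (d). $\square$

## 3 Fluctuation bounds on a slab

### 3.1 Paths

Let $\gamma$ be a path from $j$ to $j'$, with $f(\gamma)$ forward steps and $b(\gamma)$ back steps. Its reward is $\rho=ae-\sigma S$. Here $S$ is the sum of the weights used, and $e=f+b$ if $\sigma=1$, while $e=-f$ if $\sigma=-1$. Put
$$w(\gamma)=\rho(\gamma)-\nu(j-j').$$
A *crossing* from $W_M$ to $W_0$ is a self-avoiding path between these windows. Let $G_M$ be the largest value of $w$ over such crossings. Theorem 1.1(c) gives
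$$\max_{m\in W_M}H_m\le\max_ih_i(0)+\nu M+G_M+C.\tag{3.1}$$

The back steps cut a self-avoiding path into *runs* $[s_k,t_k]$, with $s_{k+1}=t_k-n$ and $t_{k+1}<s_k$. In particular $s_{k+2}<s_k-n$. This has two consequences.

**(G1)** A self-avoiding path from $j$ to $j'<j$ stays in $(j'-n,j+n)$. Any self-avoiding path from $j$ to $j'$ has at most $C(1+|j-j'|/N)$ runs.

**(G2)** For two vertex-disjoint crossings, the values of $b$ differ by at most $C$, and hence the values of $e$ differ by at most $CN$. Indeed, suppose a run of the second path lies in the gap $(t_{k+1},s_k)$ of the first. Its next run starts in $(s_{k+2},s_{k+1})$, and so lies in the next gap. The runs thus alternate, except for boundedly many near the two ends.

A forward step has $w=\sigma(a-E_m)+\nu$, whose mean is at most $-c$. Let $\mathcal N$ be the event that, on the range of indices in use, all $E_m\le\ell$ and any $r$ consecutive forward steps have $w\le\ell-cr$. Then $\mathbb P(\mathcal N^c)\le Ce^{-c\ell}$. On $\mathcal N$ we have:

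**(G3)** Every cycle has negative reward, so erasing loops increases $w$. A self-avoiding path with $|j-j'|\le5N$ has $\rho\le C\ell$ and $w\le C\ell$. In particular, $H_j\le\max_ih_i(0)+C\ell$ for $j\in W_0$.

### 3.2 Upper bounds

**Lemma 3.1.** *There are $c_1,C>0$ with the following property. Let $\Lambda\ge1$, $\theta=\Lambda N^{-1/2}$, $N\ge N_0(\Lambda)$ and $2N\le M\le100N\theta^{-3}$. There is a number $f_*=f_*(M)$ such that, for every interval $\mathcal I\subset W_M$ of at most $\theta^{-2}$ points,*
$$\mathbb E\exp\Big(\theta\max_\gamma\big[w(\gamma)+c_1\theta|f(\gamma)-f_*|\big]\Big)\le C,$$
*where $\gamma$ ranges over crossings from $\mathcal I$ to $W_0$. In particular, $\mathbb P(G_M>\lambda\sqrt N)\le Ce^{-\lambda}$ for $M\le100N^{5/2}$.*

*Proof.* Unroll the paths into the plane, so that column $i$ and row $k$ represent the vertex $\min\mathcal I+i-nk$. Each weight then appears at several points of the plane, but a self-avoiding path uses at most one of them. Replacing one shared weight by independent copies increases the maximum stochastically, because $\prod_r\mathbb P(-\sigma E\le y_r)\le\min_r\mathbb P(-\sigma E\le y_r)$. Doing this one weight at a time, we may assume that all planar weights are independent. (Comparisons of this kind appear in [4].)

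We use the notation of Appendix A with $r=1/(a+\sigma\nu)$. Direct calculation gives $\nu n-a\mathbf 1_{\sigma=1}=\sigma g'(r)+O(1/N)$. Consider a crossing that ends in column $f$, and append one back step, so that it has $B=b+1$ back steps. Then
$$w\le U_B(f)+C(1+B/N).$$
Since the crossing ends in $W_0$, we have $|nb-f-M|\le N$. With $f_*=\chi M/(n-\chi)$, it follows that
$$f-\chi B=(1-\chi/n)(f-f_*)+O(1).$$
Also $|f-f(\gamma)|\le\theta^{-2}$.

Divide the values of $f-f_*$ into blocks $[q\theta^{-2},(q+1)\theta^{-2}]$, $q\in\mathbb Z$. Each block allows boundedly many values of $B$, and on it $f+B\le C(\theta^{-3}+|q|\theta^{-2})$. Apply Lemma A.1 with $f_0$ at the end of the block nearest to $f_*$. The maximum of $e^{\theta w}$ over the block then has mean at most $Ce^{-c|q|}$. For small $c_1$, these bounds remain summable after multiplication by $e^{c_1(|q|+2)}$. $\square$

### 3.3 Lower bounds

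**Lemma 3.2.** *For every $\varepsilon>0$ there is $K$ such that, for $N^2\le M\le100N^{5/2}$, the following holds with probability at least $1-\varepsilon$. Every $m\in W_M$ starts a crossing to $W_0$ with $w\ge-K\sqrt N$, all of whose vertices except the last lie in $[0,M)$.*

*Proof.* Run the stationary process with $\bar h(0)=0$. Let $\bar R_t=\max_{s\le t}R_s$ and $|d|t\le100N^{5/2}$. If $\bar R_t<m$, then the mean height at $\tau_m$ is at least $t/N=\nu|d|t$. By (3.1), Lemma 3.1 and (P4),
$$\mathbb P(\bar R_t<m)\le C\exp\big(-c(|d|t-m)/N^{3/2}\big)+Ce^{-cN},\qquad 2N\le m\le|d|t.$$
Summing over $m$ gives $\mathbb E(|d|t-\bar R_t)_+\le CN^{3/2}$.

By Theorem 1.1(a), $R_t\ge\bar R_t-N$ outside an event of probability $Ce^{-cN}$. That event contributes negligibly, since $|R_t|$ is at most $N(1+t/L)$ plus the number of pullbacks. So $\mathbb E(|d|t-R_t)_+\le CN^{3/2}$. Now (P3) yields
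$$\mathbb E\big|R_t-|d|t\big|\le CN^{3/2}.$$

Choose $t$ with $|d|t=M-K'N^{3/2}$. For large $K'$, with probability at least $1-\varepsilon/2$ we have $\tau_M>t$ and $\omega(0),\omega(t)\le K'\sqrt N$. Then $H_m\ge\nu M-CK'\sqrt N$ on $W_M$, and (G3) gives $H_j\le2K'\sqrt N$ on $W_0$. Follow maximizing steps in (1.2) from $m$ until $W_0$ is reached. This is the required crossing. $\square$

The map $m\mapsto M-N-1-m$ exchanges $W_M$ and $W_0$, and turns reversed paths into paths. It preserves the law of the rewards, up to the weights at the two endpoints. So, with the same high probability, every point of $W_0$ also *ends* a crossing with $w\ge-K\sqrt N$.

**Proposition 3.3.** *Let $a=1$. For every $\varepsilon>0$ there is $K$ such that, for $N^{5/2}/3\le M\le3N^{5/2}$, the following holds with probability at least $1-\varepsilon$. We have $G_M\le K\sqrt N$, and every $j\in W_M$ is joined to every $j'\in W_0$ by a crossing with $w\ge-K\sqrt N$.*

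*Proof.* We use the same weights for several values of $a$, which we show as a subscript. Let $\eta=N^{-1/2}$ and $a_\pm=1\pm A\eta$, where $A$ is a large constant. By Lemmas 3.1 and 3.2 there is $K\ge1$, independent of $A$, such that the following hold with probability at least $1-\varepsilon$:

- $\mathcal N$ occurs, and $G_M\le K\sqrt N$ for each of the five values $a=1,\ a_\pm+\eta,\ a_\pm-\eta$;
- every $j$ starts a crossing $\gamma_+$ with $w_{a_+}(\gamma_+)\ge-K\sqrt N$;
- every $j'$ ends a crossing $\gamma_-$ with $w_{a_-}(\gamma_-)\ge-K\sqrt N$.

For any crossing, Taylor's formula gives
$$w_{a'}-w_a=(a'-a)\big(e-\nu'(a)M\big)+O\big((a'-a)^2N^{3/2}+|a'-a|\big).\tag{3.2}$$
Taking $a=a_\pm$, with $a'=a+\eta$ and then $a'=a-\eta$, we obtain $|e(\gamma_\pm)-\nu'(a_\pm)M|\le CKN$. Since $\nu''\ge c/N$,
$$e(\gamma_+)-e(\gamma_-)\ge(cA-CK)N.$$
For large $A$, (G2) forces $\gamma_+$ and $\gamma_-$ to meet. Also, (3.2) gives $w_1(\gamma_\pm)\ge-K'\sqrt N$, with $K'$ depending on $A$ and $K$.

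Exchange the tails of the two paths at a common vertex, and erase loops. This produces a crossing from $j$ to $j'$ and a second crossing, with total $w_1$ at least $-2K'\sqrt N$. The second has $w_1\le K\sqrt N$. Hence the first has $w_1\ge-(2K'+K)\sqrt N$. $\square$

From now on $a=1$. Put $t_0=N^{5/2}/|d|$ and $\Phi=\max_ih_i(0)-\bar h(0)$, which lies in $[0,N]$.

**Corollary 3.4.** *For every $\varepsilon>0$ there is $K$ such that, from any initial state, each of the following has probability at least $1-\varepsilon$.*

*(a) For a given $M\in[N^{5/2}/2,3N^{5/2}]$, all heights at $\tau_M$ are within $K\sqrt N$ of $\max_ih_i(0)+\nu M$.*

*(b) $\omega(t_0)\le K\sqrt N$ and $\bar R_{t_0}\le N^{5/2}-(\Phi-K\sqrt N)/\nu$.*

*Proof.* The upper bound in (a) follows from (3.1) and Lemma 3.1. For the lower bound, apply Proposition 3.3 between $W_{M-N}$ and $W_{2N}$. By (G1), those crossings stay in $[0,M)$. So (1.2) applies along them, and we may end them at the label of the initially highest particle. This bounds $H$ from below on $W_{M-N}$, and heights never decrease.

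For (b), apply (a) at $M_\pm=N^{5/2}-(\Phi\mp2K\sqrt N)/\nu$. By (P1), $\tau_{M_-}<t_0<\tau_{M_+}$. The heights at $t_0$ therefore lie between those at $\tau_{M_-}$ and $\tau_{M_+}$. Enlarge $K$. $\square$

## 4 Loss of memory

We first use time reversal to show that the upper tail of $G_M$ is not too light.

**Lemma 4.1.** *There are $c,C>0$ such that, for every $\lambda\ge1$ and $N\ge N_0(\lambda)$, some $M\in[N^{5/2},3N^{5/2}]$ satisfies $\mathbb P(G_M\ge\lambda\sqrt N)\ge ce^{-C\lambda^2}$.*

*Proof.* Take $K\ge1$ from Corollary 3.4(b) with $\varepsilon=1/2$, and let $\lambda'=\lambda+5K$. Run the stationary process on $[-t_0,t_0]$. By (P4), the state at time $0$ has $\Phi\ge\lambda'\sqrt N$ with probability at least $ce^{-C\lambda^2}$.

Given that state, the past and the future are independent. By (P2), Corollary 3.4(b) applies to both. So with conditional probability at least $1/4$,
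$$
\omega(-t_0)\le K\sqrt N,\qquad R_0-R_{-t_0}\le N^{5/2}+\frac{K\sqrt N}\nu,\qquad
\max_{0\le s\le t_0}(R_s-R_0)\le N^{5/2}-\frac{(\lambda'-K)\sqrt N}{\nu}.
$$
Now view the process as starting at time $-t_0$, and set $M=2N^{5/2}-(\lambda'-3K)\sqrt N/\nu$. On the event above, and outside the exceptional event of Theorem 1.1, the pointer does not advance by $M$ within time $2t_0$. By (P1) and (3.1),
$$2\nu N^{5/2}=2t_0/N\le K\sqrt N+\nu M+G_M+C.$$
Hence $G_M\ge\lambda\sqrt N$. $\square$

The use of the BK inequality to rule out disjoint geodesics has precedents in planar models, for example [6].

**Lemma 4.2.** *For every $K$ there is $\delta>0$ such that, for all large $N$, some $M\in[N^{5/2},3N^{5/2}]$ has the following property. With probability at least $\delta$, there are no two vertex-disjoint crossings that both satisfy $w\ge G_M-K\sqrt N$.*

*Proof.* Let $\delta_M$ be the probability in question. Choose $x_0\ge1$ so that $\mathbb P(G_M\ge x_0\sqrt N)\le1/8$ for all these $M$, and put $q_i=\mathbb P(G_M\ge(x_0+iK)\sqrt N)$.

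The BK inequality [7] says that two monotone events in independent variables occur disjointly with probability at most the product of their probabilities; see [1] for continuous variables. Disjoint crossings use disjoint weights. Therefore
$$q_{i+1}\le q_i^2+\delta_M.$$
If $\delta_M\le1/8$, induction gives $q_i\le8^{-2^i}+2\delta_M$.

Fix $i$ so large that $8^{-2^i}\le\frac12ce^{-C(x_0+iK)^2}$, with the constants of Lemma 4.1. Take $M$ from that lemma with $\lambda=x_0+iK$. Then $\delta_M\ge\min\{\frac18,\frac14ce^{-C(x_0+iK)^2}\}$. $\square$

**Proposition 4.3.** *There is $\delta>0$ such that, for all large $N$, there are a multiple $M_*\le6N^{5/2}$ of $N$ and an event $\mathcal B$ with the following properties. The event depends only on $E_0,\dots,E_{M_*-1}$, and $\mathbb P(\mathcal B)\ge\delta$. On $\mathcal B$, any two solutions $H,H'$ of (1.2) with $M=M_*$ differ by a constant on $W_{M_*}$. This constant is at most $\max_{W_0}|H'-H|$ in absolute value.*

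*Proof.* Take $K$ from Proposition 3.3 with $\varepsilon=1/2$, and take $M$ from Lemma 4.2 with margin $5K$. Set
$$b_0=2N,\quad b_1=b_0+N^{5/2},\quad b_2=b_1+3N,\quad b_3=b_2+M,\quad b_4=b_3+3N,\quad b_5=b_4+N^{5/2}.$$
Let $M_*$ be the first multiple of $N$ above $b_5+N$.

We require the event of Proposition 3.3 for the two outer slabs, from $W_{b_5}$ to $W_{b_4}$ and from $W_{b_1}$ to $W_{b_0}$. We require the event of Lemma 4.2 for the middle slab, from $W_{b_3}$ to $W_{b_2}$. By (G1), these three events involve disjoint sets of weights. Let $\mathcal B$ be their intersection with $\mathcal N$. Its probability is bounded below.

A *geodesic* for $H$ follows maximizing steps in (1.2) from a point of $W_{M_*}$ until it reaches $W_0$. By (G3) it is self-avoiding. Any part of it has maximal reward among paths in $[0,M_*)$ with the same endpoints.

Let $G$ be the largest $w$ of a crossing of the middle slab. Consider the part of a geodesic between its first visits to $W_{b_5}$ and $W_{b_0}$. A competing path crosses the top slab, makes at most four back steps, and follows the best middle crossing. It then makes at most four more back steps and crosses the bottom slab. Proposition 3.3 lets us choose all the endpoints, so this competitor has $w\ge G-2K\sqrt N-C$.

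Outside the middle slab, the same part of the geodesic collects at most $2K\sqrt N+C\ell$, by (G3). Its middle crossing therefore has $w\ge G-5K\sqrt N$. Consequently, *any two geodesics meet*, even if they belong to different solutions.

Put $D=H'-H$. By (1.2), $D$ is nonincreasing along a geodesic for $H$, and nondecreasing along a geodesic for $H'$. For $m,m'\in W_{M_*}$, let $u$ be a common vertex of the $H$-geodesic from $m$ and the $H'$-geodesic from $m'$. Then $D_m\ge D_u\ge D_{m'}$, so $D$ is constant on $W_{M_*}$. Following the two geodesics down to $W_0$ bounds the constant. $\square$

## 5 Exponential ergodicity

Proposition 4.3 makes the gaps of two copies equal. However, their heights still differ by a constant, so by (P1) the copies reach these gaps at different times. We reduce the offset by giving one copy extra laps, and then remove it by rescaling weights. Both devices are adapted from [19].

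**Lemma 5.1.** *Start from a regular state. Let $0\le k\le N^{0.7}$, $M=kN+M_*$ and $v=1/|1-p|$. With probability $1-o(1)$, uniformly in the state and in $k$,*
$$|H_m-h_{\sigma m}(0)-kv|\le\ell^3\sqrt{k+1}\qquad\text{for all }m\in W_{kN}.$$

*Proof.* Work on $\mathcal N$. A path from $m$ with $f$ forward steps and $b$ back steps has reward at most $C\ell(b+1)-cf$. Its endpoint is congruent to $m+f+(N-n)b$ modulo $N$. By regularity, the initial heights at its two ends differ by at most $\ell\sqrt{f+b}$.

Take the path given by Theorem 1.1(c). It has $b\le C(k+1)$ by (G1), and $H_m\ge h_{\sigma m}(0)$. The two bounds above then force $f\le F:=C\ell^2(k+1)$. Since $F=o(N)$, it follows that $k-1\le b\le k+2$.

Let $T_b$ be the best reward from $m$ with $b$ back steps and at most $F$ forward steps, and put $T_{-1}=0$. Paths from $m$ with $k-1$ back steps stay in $[0,M)$, so (1.2) applies along them. Hence
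$$T_{k-1}-C\ell\sqrt F\le H_m-h_{\sigma m}(0)\le\max_{k-1\le b\le k+2}T_b+C\ell\sqrt F.$$

Because $F<n$, these paths see a planar grid of independent weights. Give that grid the stationary boundary of Appendix A, with $r=1$ and $B=b$. The boundary row deviates from a straight line by at most $\ell\sqrt F$. A path that reaches column $F$ is not optimal, by the reward bound above. Thus
$$Y(0,0)-Y(0,b)=T_b-b\mathbf 1_{\sigma=1}+O(\ell\sqrt F).$$
By the Burke property, the left side is a sum of $b$ i.i.d. variables of mean $v-\mathbf 1_{\sigma=1}$. So $T_b=bv+O(\ell\sqrt F)$. Each estimate fails with probability at most $Ce^{-c\ell}$, which allows a union bound over $m$. $\square$

**Lemma 5.2.** *Suppose two copies have the same pointer, and their heights differ by a constant $\Delta$ with $|\Delta|\le N^{1/5}$. Let $M=M_1+M_*$, where $M_1$ is the first multiple of $N$ above $N^{5/2}$. The copies can be coupled so that their heights at their respective times $\tau_M$ agree with probability at least $\delta-o(1)$.*

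*Proof.* Write the weights with indices in $[N,M_1)$ as $\lambda\hat E_m$, where $\lambda$ is $p$ times their average. The Gamma variable $\lambda$ is independent of $\hat E$. It has a unimodal density bounded by $CN^{5/4}$, and it lies in $\mathcal J=[1-N^{-6/5},1+N^{-6/5}]$ with probability $1-o(1)$.

Condition on $\hat E$ and on all the other weights. By Theorem 1.1(d), this fixes $H$ on $W_0$. Then $H_{M-1}=\Theta(\lambda)$, where $\Theta$ is the maximum of $\rho(\gamma)+H_j$ over self-avoiding paths from $M-1$ that stay below $M$ and stop on entering $W_0$, at $j$. The function $\Theta$ is convex and monotone. The absolute value of its slope is the sum of the $\hat E_m$ used by an optimal path.

We claim that, with probability $1-o(1)$, $|\Theta'|\ge cN^{3/2}$ throughout $\mathcal J$. On $\mathcal N$, varying $\lambda$ in $\mathcal J$ changes the reward of any self-avoiding path by $O(N^{13/10}\ell)$. Take a path that is optimal for some value in $\mathcal J$, and consider its crossing from $W_{M_1-N}$ to $W_{3N}$. By Proposition 3.3, this crossing has reward at least $\nu M_1-o(N^{3/2})$.

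Now multiply all weights by $2^\sigma$. This lowers the reward of the crossing by at most the sum $S$ of its weights. The new weights have rate $2^{-\sigma}p$, and the corresponding constant $\tilde\nu$ satisfies $\nu-\tilde\nu\ge c/N$. By Lemma 3.1 for that rate, every crossing now has reward at most $\tilde\nu M_1+o(N^{3/2})$. Hence $S\ge cN^{3/2}$, which proves the claim.

On $\{\lambda\in\mathcal J\}$, the density of $\Theta(\lambda)$ is the product of a unimodal function bounded by $CN^{5/4}$ and a monotone function bounded by $CN^{-3/2}$. Its total variation is therefore at most $CN^{-1/4}$. So the laws of $\Theta(\lambda)$ and $\Theta(\lambda)+\Delta$ are within $CN^{-1/20}+o(1)$ of each other.

Let the two copies share $\hat E$ and the other weights. Couple their values of $\lambda$ so that their values of $H_{M-1}$ agree with probability $1-o(1)$. On the event $\mathcal B$ for the weights in $[M_1,M)$, their heights on $W_M$ differ by a constant, and this constant is zero. $\square$

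*Proof of Theorem 1.2.* Take two initial states, both normalized by $\bar h(0)=0$. We couple the copies in stages. In each stage, each copy runs until its pointer has advanced by an amount determined by the past of both. We then apply the strong Markov property and relabel.

*Stage 1.* Advance each copy by $N^{5/2}-\Phi/\nu+O(N)$, using its own value of $\Phi$, so that both pointers end at multiples of $N$. By Corollary 3.4(a), with probability at least $1/2$ all heights of both copies are within $K\sqrt N$ of $\nu N^{5/2}$, for a constant $K$.

*Stage 2.* Advance both copies by $M_*$, using the same weights. On $\mathcal B$, Proposition 4.3 and (G3) show that the heights differ by a constant $\Delta$ with $|\Delta|\le N^{0.6}$.

The common final state is regular, apart from an event of probability $o(1)$. Indeed, on $\mathcal B$ it has the same gaps as a third, stationary copy driven by the same weights. That copy stops before time $N^3$ with probability $1-o(1)$. It is regular until then, by (P4) applied at integer times and the fact that heights move at speed at most one.

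*Stage 3.* Advance the higher copy by $M_*$ and the lower copy by $kN+M_*$, where $k=\lfloor|\Delta|/v\rfloor$. Use the same weights for the last $M_*$ indices. By Lemma 5.1, the two solutions entering this common slab differ by at most $C\ell^3\sqrt{|\Delta|+1}$. On $\mathcal B$, the new offset satisfies the same bound, and the new state is regular as before. Performing this stage twice reduces the offset below $N^{0.31}$ and then below $N^{1/5}$.

*Stage 4.* Apply Lemma 5.2.

Each stage succeeds with conditional probability bounded below. By (3.1) and Lemma 3.1, each raises the heights by at most $CN^{3/2}$, with probability $1-o(1)$. So, with probability at least some $\delta'>0$, the copies end with the same pointer and the same heights, and these heights are at most $CN^{3/2}$.

By (P1), the copies then reach this state *at the same time*, which is at most $t_*=CN^{5/2}$. Let them move together afterwards. This gives
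$$\|P_{t_*}(z,\cdot)-P_{t_*}(z',\cdot)\|_{TV}\le1-\delta'\qquad\text{for all }z,z'.$$
Iterating this bound and integrating $z'$ against $\pi$ proves the theorem. $\square$

## 6 The lower bound

We show that a long wave in the heights travels around the circle for a time of order $N^{5/2}$ without losing its amplitude.

*Proof of Theorem 1.3.* Let $s(y)=\lambda\sqrt N\cos(2\pi y/N)$, where $\lambda$ is a large constant. Let $\mu$ be $\pi$ conditioned on
$$|h_{I+i}-\bar h-s(i)|\le\sqrt N\qquad\text{for all }i.$$
By (P4), this event has probability at least some $c_\lambda>0$. Start from $\mu$, with $I_0=0$ and $\bar h(0)=0$.

In Lemma 3.1 take $\Lambda=C_1\lambda$. Choose the constant $C_1$ so that the Lipschitz constant of $s$ is at most $c_1\theta/2$. Let $t=N^{5/2}/(\Lambda^3|d|)$, and define $M$ by $\nu M=t/N+2K_2\sqrt N$. The constant $K_2$ is fixed below and does not depend on $\lambda$.

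For $m\in W_M$, let $\xi_m$ be the positive part of $\max_\gamma[w+c_1\theta|f-f_*|]$, taken over crossings from $m$. Lemma 3.1 gives $\mathbb E\xi_m\le C\sqrt N$, with $C$ independent of $\lambda$.

A crossing from $m$ has $b=(M+f)/n+O(1)$, and it ends at a point $j\equiv m+f+(N-n)b$ modulo $N$. So there is a deterministic shift $u$ such that
$$|h_{\sigma j}(0)-s(m+u)|\le c_1\theta|f-f_*|+2\sqrt N.$$
Theorem 1.1(c) therefore gives
$$H_m-\nu M\le s(m+u)+\xi_m+3\sqrt N.$$
Next take the crossing from Lemma 3.2 with $\varepsilon=1/20$. It has $w\ge-K\sqrt N$, and hence $c_1\theta|f-f_*|\le\xi_m+K\sqrt N$. Applying (1.2) along it gives
$$H_m-\nu M\ge s(m+u)-\xi_m-(2K+3)\sqrt N.$$
By Markov's inequality we can choose $K_2$ so that, with probability at least $0.9$,
$$\frac1N\sum_{m\in W_M}|H_m-\nu M-s(m+u)|\le K_2\sqrt N.$$

On this event, the mean height at $\tau_M$ lies between $t/N$ and $t/N+4K_2\sqrt N$. By (P1), $t\le\tau_M$, and the heights rise by at most $4K_2\sqrt N$ on average between these two times. The average of $|s(m+u)|$ is at least $\lambda\sqrt N/2$. Therefore
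$$\omega(t)\ge(\lambda/2-7K_2)\sqrt N.$$
Fix $\lambda$ so large that this has $\pi$-probability at most $0.1$. Then $\|\mu P_t-\pi\|_{TV}\ge0.8$.

Since $\mu\le\pi/c_\lambda$, the Cauchy–Schwarz inequality gives
$$\|\mu P_t-\pi\|_{TV}\le c_\lambda^{-1/2}e^{-\lfloor t/t_{\rm rel}\rfloor}.$$
As $t\asymp N^{5/2}$, it follows that $t_{\rm rel}\ge cN^{5/2}$.

Finally, suppose $\sup_z\|P_t(z,\cdot)-\pi\|_{TV}\le\varepsilon$. Then $f\mapsto P_tf-\pi(f)$ has norm at most $2\varepsilon$ on $L^\infty(\pi)$ and at most $2$ on $L^1(\pi)$. By the Riesz–Thorin theorem, its norm on $L^2(\pi)$ is at most $2\sqrt\varepsilon$. Submultiplicativity now gives $t_{\rm rel}\le Ct_{\rm mix}$, and Theorem 1.2 gives $t_{\rm mix}\le CN^{5/2}$. $\square$

## A Appendix: Planar estimates

The two recursions below are the store and the queue of [8]. We use their Burke property as in [2], and an exponential identity due to Rains [18] in the form developed in [10].

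Consider a grid with columns $i\ge0$ and rows $0\le k\le B$, carrying independent exponential weights of rate $p$. Forward steps increase $i$ and back steps increase $k$. As in Section 3, $S$ sums the weights at the origins of forward steps if $\sigma=1$, and of all steps if $\sigma=-1$. Let $T(i,f)$ be the maximum of $-\sigma S$ over paths from $(i,0)$ that first reach row $B$ in column $f$.

For $r>0$ with $\sigma(r-p)>0$, define
$$g(r)=\log\frac{r-p}r\quad(\sigma=1),\qquad g(r)=\log(p-r)\quad(\sigma=-1),\qquad \chi=-r^2g''(r)>0.$$
If $\sigma=1$, let $J_r$ be exponential of rate $r-p$ with probability $p/r$, and zero otherwise. If $\sigma=-1$, let $J_r$ be exponential of rate $p-r$. In both cases
$$\mathbb Ee^{\theta J_r}=e^{g(r)-g(r-\sigma\theta)},\qquad\mathbb EJ_r=\sigma g'(r).$$

Stop the grid at a column $F$, and prescribe independent boundary increments
$$Y(i+1,B)-Y(i,B)=\sigma\eta_i,\qquad Y(F,k)-Y(F,k+1)=J_k.$$
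Let $Y(i,k)$ be the maximum, over paths from $(i,k)$ to the boundary, of $-\sigma S$ plus the value of $Y$ at the first boundary point. The boundary is *stationary* with parameter $r$ if each $\eta_i$ is exponential of rate $r$ and each $J_k$ is distributed as $J_r$.

Across one cell, with weight $E$, the increments transform as
$$(\eta,J)\mapsto\big(\min\{E,\eta+J\},\ (\eta+J-E)_+\big)\quad(\sigma=1),$$
$$(\eta,J)\mapsto\big(E+(\eta-J)_+,\ E+(J-\eta)_+\big)\quad(\sigma=-1).$$
Both maps preserve the stationary product law. This holds because the minimum of two independent exponentials is independent of their difference; for $\sigma=1$, note that $\eta+J$ is exponential of rate $r-p$. Induction over cells gives the *Burke property*: with a stationary boundary, the increments along row $0$ and column $0$ are independent and have the stationary laws.

**Lemma A.1.** *Let $r$ be close to $1$, let $\theta>0$ be small, and let $f_0\ge0$ be an integer. Put*
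$$U_B(f)=\max_{0\le i\le f\wedge\theta^{-2}}\big[T(i,f)+\sigma(f-i)/r\big]-\sigma g'(r)B.$$
*Then*
$$\log\mathbb E\exp\Big(\theta\max_{f\le f_0}U_B(f)\Big)\le C+\frac{\theta^2}{2r^2}(f_0-\chi B)+C\theta^3(f_0+B).$$
*The same bound holds for the maximum over $f\ge f_0$, with the sign of $f_0-\chi B$ reversed.*

*Proof.* Let $r_2=r_1+\sigma\theta$, where one of $r_1,r_2$ equals $r$. Give $\eta_i$ rate $r_1$ for $i<f_0$, and give all other boundary increments parameter $r_2$. Set
$$Q=\max_{i\le\theta^{-2}}\big[Y(i,0)-\sigma i/r\big]-Y(f_0,B).$$
We split $Q$ into three terms:
$$Q=-\sigma\sum_{i<f_0}\eta_i+\big[Y(0,0)-Y(0,B)\big]+\max_{i\le\theta^{-2}}\big[Y(i,0)-Y(0,0)-\sigma i/r\big].$$
In $\mathbb Ee^{\theta Q}$, the first term changes the rate $r_1$ to $r_2$ and produces the factor $(r_1/r_2)^{f_0}$. The boundary is then stationary, so the other two terms are independent by the Burke property. The second contributes $e^{B(g(r_2)-g(r_1))}$. The third is the maximum of a random walk with $\theta^{-2}$ steps and drift $O(\theta)$, and it contributes at most $C$ by Doob's inequality. Hence
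$$\mathbb Ee^{\theta Q}\le Ce^{\Psi(r_2)-\Psi(r_1)},\qquad\text{where }\Psi(y)=Bg(y)-f_0\log y.$$

On the other hand, for $f<F$,
$$Q\ge T(i,f)-\sigma i/r+Y(f,B)-Y(f_0,B).$$
By Jensen's inequality, we may replace $Y(f,B)-Y(f_0,B)$ by its mean. This mean is $\sigma(f-f_0)/r_1$ for $f\le f_0$, and $\sigma(f-f_0)/r_2$ for $f\ge f_0$.

Choose $r_1=r$ for the first bound and $r_2=r$ for the second. Taylor's formula gives
$$\Psi(r_2)-\Psi(r_1)=\sigma\theta\big(Bg'(r)-f_0/r\big)\pm\frac{\theta^2}{2r^2}(f_0-\chi B)+O\big(\theta^3(f_0+B)\big),$$
with the plus sign in the first case. The linear term cancels against the centering in $U_B$. Let $F\to\infty$. $\square$
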